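\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\newcommand{\va}{\vec a}
\newcommand{\vx}{\vec x}
\newcommand{\vm}{\vec m}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\hW}{\widehat W}
\newenvironment{statement}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\allowdisplaybreaks

\begin{document}
\title{Exact weights of pure states in high-dimensional generative diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A diffusion model trained on data that form several pure states should generate each state with the right probability. Biroli and M\'ezard argued that in dimension $N$ this requires $P\gg N$ data points. We determine the generated weights exactly at large $N$, as a function of $\alpha=P/N$, for a score that combines a linear map with a nonlinear function of the leading principal components and is fitted by least squares. The result is rigorous and holds for finite mixtures of states with sub-Gaussian fluctuations, including the Curie-Weiss model. Overfitting acts on the order parameter as a coloured Gaussian field, whose covariance is explicit and invariant under $\alpha\to1/\alpha$. The weights are correct both for $P\gg N$ and for $1\ll P\ll N$. For two unequal states, the asymmetry is strictly reduced in between, and it disappears as $\alpha\to1$. The bias is removed by decorrelating the training noise across times, although this leaves the error on the score unchanged.
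\end{abstract}

Diffusion models produce samples by reversing a noising process, with the help of a force, the score, which is learned from examples \cite{sohl,song}. In large dimensions the data often concentrate on a few distant lumps, such as the classes of a database or the pure states of a physical system. The backward process then selects a lump by a symmetry breaking, which happens in a narrow window of time \cite{BM,raya,BBBM,lichen}. The probabilities of the different outcomes are sensitive to errors made on the score in this window.

Biroli and M\'ezard \cite{BM} asked how many data are needed to get these probabilities right. From an order-of-magnitude estimate in the Curie-Weiss model they obtained the condition $P\gg N$, and they suggested that it is largely universal. Cui et al.\ \cite{cui} analysed a small autoencoder trained on finitely many points of a Gaussian mixture; it always generates balanced weights. Aranguri and Insulla \cite{AI} showed, by a heuristic computation for two Gaussians, that a modified autoencoder recovers the weights when each point is noised infinitely many times and one takes $N\to\infty$ and then $P\to\infty$. More recent works relate the weights to the population loss \cite{dennehy} and to its gradient flow \cite{klinger}. In the regime $P\propto N$ there are precise results on linear and lazily trained models \cite{merger,lazy}, and on the double descent of the loss \cite{george,urfin}. To our knowledge, the generated weights have not been computed in this regime, which is where the threshold of \cite{BM} lies.

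Here we compute them, with proofs, for a score built from the two forms considered in \cite{BM}: the linear one, and the one associated with a finite number of pure states. We treat training and generation together, and we cover $P\ll N$, $P\propto N$ and $P\gg N$ at once. We find that (i) the weights are universal, in the sense that they do not depend on the fluctuations inside the states, (ii) the condition $P\gg N$ is sufficient but not necessary, the failure being confined to $P\propto N$, and (iii) the accuracy of the score at each time does not determine the weights.\\

We first specify the data. The law of $\va\in\R^N$ is a mixture $P_0=\sum_{\gamma=1}^kW^N_\gamma P_\gamma$ of a fixed number $k\ge2$ of states, with $W_\gamma^N\to W_\gamma>0$. State $\gamma$ has a magnetization vector $\vm^\gamma$, and we assume that
\begin{align}
\vm^\gamma=\sqrt N\,U_0z^N_\gamma,\quad z_\gamma^N\to z_\gamma,\qquad\qquad
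\E_{P_\gamma}\,e^{\vec u\cdot(\va-\vm^\gamma)}\le\chi\, e^{\chi|\vec u|^2}\quad\text{for all }\vec u\in\R^N.
\label{hyp}
\end{align}
Here $U_0$ is an $N\times r$ matrix with orthonormal columns, $z_1,\dots,z_k$ are distinct vectors spanning $\R^r$, and $\chi$ is a constant. Gaussian mixtures with such means and arbitrary bounded covariances are of this type. So is the Curie-Weiss model of \cite{BM},
\[
P_0(\va)\propto\exp\Big(\frac{\beta}{2N}\Big(\sum_ia_i\Big)^2+\frac hN\sum_ia_i\Big),\qquad a_i=\pm1,\quad\beta>1,
\]
for which $z_\pm=\pm m^*$ and $W_+-W_-=\tanh(hm^*)$, where $m^*=\tanh(\beta m^*)>0$ (see SI \ref{si:data}).

For {\it training}, we draw $P$ independent points and noise each of them $K$ times, with $K$ fixed. We list the points with repetition as $\va^1,\dots,\va^n$, where $n=KP$, and set
\begin{align}
\vx^\mu(t)=e^{-t}\va^\mu+\sqrt{\Delta_t}\,\vec g^{\,\mu}(t),\qquad\Delta_t=T(1-e^{-2t}),\qquad\sigma=\frac{Ne^{-2t}}{\Delta_t}.
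\end{align}
We use the signal-to-noise ratio $\sigma$ as a clock. It increases along the backward process, and it is of order one at the symmetry-breaking time $\frac12\log N$. The $g_i^\mu$ are independent continuous centred Gaussian processes of unit variance, with correlation
\begin{align}
\rho=(\sigma/\sigma')^{\omega/2},\qquad\sigma\le\sigma',
\end{align}
where $\omega\ge0$ is fixed. For $\omega=1$ the $\vx^\mu(t)$ are Ornstein-Uhlenbeck trajectories, so $\omega=K=1$ is the protocol of \cite{BM}. For $\omega=0$ the same noise is used at all times, as in \cite{cui}. Large $\omega$ means that the noise is refreshed quickly.

Let $U$ contain the $r$ leading left singular vectors of the data matrix $(\va^1,\dots,\va^n)$. Let $V$ contain an orthonormal basis of their complement, of dimension $d=N-r$. The score is
\begin{align}
\vec{\mathcal S}(\vx,t)=-\frac{\vx-e^{-t}\hat a(\vx)}{\Delta_t},\qquad
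\frac{\hat a(\vx)}{\sqrt N}=Uf_\theta(q,\sigma)+L\,\frac{V^\top\vx}{\sqrt{\Delta_t}},\qquad
q=\frac{\sqrt Ne^{-t}}{\Delta_t}U^\top\vx,
\label{score}
\end{align}
where $L$ is an arbitrary $N\times d$ matrix and
\begin{align}
f_\theta(q,\sigma)=\frac{\sum_{j=1}^k\zeta_je^{\ell_j}}{\sum_{j=1}^ke^{\ell_j}},\qquad
\ell_j=\zeta_j\cdot q-\frac\sigma2|\zeta_j|^2+\log w_j .
\label{f}
\end{align}
The nonlinear term describes $k$ states with unknown positions $\zeta_j\in\R^r$ and unknown weights $w_j$, while $L$ describes the fluctuations. The parameter $\theta=(\zeta_j,w_j)_{j\le k}$ ranges over the compact set $\Theta$ defined by
\[
|\zeta_j|\le1/\epsilon_0,\qquad|\zeta_i-\zeta_j|\ge\epsilon_0\ \ (i\ne j),\qquad w_j\ge\epsilon_0,\qquad\sum_jw_j=1.
\]
We take $\epsilon_0>0$ so small that $\theta_*=(z_\gamma,W_\gamma)_{\gamma\le k}$ satisfies the inequalities strictly. At each time separately, $(\theta,L)$ is a measurably chosen minimizer of
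\begin{align}
\frac1N\sum_{\mu=1}^n\big|\va^\mu-\hat a(\vx^\mu(t))\big|^2+\lambda(n+d)\|L\|_F^2,\qquad\lambda\ge0.
\label{loss}
\end{align}
For $\lambda=0$ this is the empirical square loss of \cite{BM}, up to a factor. If $\lambda=0$ and $n<d$ the loss can be made zero, and we take a minimizer with the smallest $\|L\|_F$.

For {\it generation}, we draw $\vx(t_f)$ from $\mathcal N(0,T\,\mathbb I)$ and integrate $-d\vx/dt=\vx+2T\vec{\mathcal S}+\vec\eta$, where $\vec\eta$ is a white noise of strength $2T$. We require $Ne^{-2t_f}\to0$ and $t_f\le N$, and we stop at an arbitrarily small fixed time $t_0>0$.\\

The large-$N$ limit is described by a process in $\R^r$. Let $z$ equal $z_\gamma$ with probability $W_\gamma$, and let $g_\sigma\in\R^r$ be an independent copy of $r$ coordinates of the training noise. Then $f_*=f_{\theta_*}$ is the conditional mean of $z$ given $\sigma z+\sqrt\sigma g_\sigma$. We denote the correlation of its errors by
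\begin{align}
\Gamma(\sigma,\sigma')=\E\,\varepsilon_\sigma\varepsilon_{\sigma'}^\top,\qquad
\varepsilon_\sigma=z-f_*(\sigma z+\sqrt\sigma g_\sigma,\sigma).
\end{align}
For $\kappa\in[0,1)$, let $\xi$ be a centred Gaussian process, independent of a standard Brownian motion $B$, and consider
\begin{align}
dq&=\big[f_*(q,\sigma)+\xi_\sigma\big]\,d\sigma+dB_\sigma,\qquad q_0=0,\label{eff}\\
\E\,\xi_\sigma\xi_{\sigma'}^\top&=\sqrt{\frac{\sigma}{\sigma'}}\;\frac{\kappa\rho}{1-\kappa\rho^2}\;\Gamma(\sigma,\sigma'),\qquad\sigma\le\sigma'.\label{kernel}
\end{align}
Almost surely, $q_\sigma/\sigma$ tends to one of the $z_\gamma$ as $\sigma\to\infty$ (SI \ref{si:general}). We call $\hW_\gamma$ the probability that the limit is $z_\gamma$. Our main result is that these are the generated weights.

\begin{statement}{Theorem 1}
Assume \eqref{hyp}. Let $N,P\to\infty$ with $KP/N\to\alpha\in[0,\infty]$, excluding only the case $(\alpha,\lambda)=(1,0)$. Define $\kappa\in[0,1)$ by
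\begin{align}
\sqrt\kappa+\frac1{\sqrt\kappa}=(1+\lambda)\Big(\sqrt\alpha+\frac1{\sqrt\alpha}\Big),
\label{kappa}
\end{align}
with $\kappa=0$ if $\alpha\in\{0,\infty\}$. Then the law of the generated magnetization $e^{t_0}U_0^\top\vx(t_0)/\sqrt N$, conditioned on the data and on the training noise, converges weakly in probability to $\sum_\gamma\hW_\gamma\delta_{z_\gamma}$.
\end{statement}

The mechanism is the following. In the symmetry-breaking window the state of a training point cannot be read from its noisy version, so $f_\theta$ leaves residuals of order one. The matrix $L$ fits these residuals with the $d$ transverse coordinates, which are almost pure noise. During generation, $L$ acts on new transverse coordinates and produces the spurious field $\xi$. The proof, in SI \ref{si:data}--\ref{si:late}, computes the two-time correlation of this field. It then shows that the state chosen in the window is kept until $t_0$, that is, for a time of order $\log N$.

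The states are therefore always generated at the right positions, and the size of the database enters their weights only through $\kappa$. Equation \eqref{kappa} gives an exact duality: the ratios $\alpha$ and $1/\alpha$ lead to the same weights. Without regularization, $\kappa=\min(\alpha,1/\alpha)$. The next statement holds for any number of states.

\begin{statement}{Theorem 2}
Let $\mathcal H=-\sum_\gamma W_\gamma\log W_\gamma$. For every $\omega$,
\begin{align}
\frac12\sum_\gamma|\hW_\gamma-W_\gamma|\le\mathcal H\,\frac{\kappa}{1-\kappa}.
\label{tv}
\end{align}
Moreover, for each fixed $\kappa<1$, one has $\hW_\gamma\to W_\gamma$ as $\omega\to\infty$.
\end{statement}

In particular the weights are correct for $P\gg N$. They are also correct for $1\ll P\ll N$, however slowly $P$ grows, with a single trajectory per point. This is not due to copying of the data: given the training, $V^\top\vx(t_0)$ is a centred Gaussian vector with bounded covariance (SI \ref{si:score}). The estimate of \cite{BM} compares a signal $N^{-1/2}$ in each component of the score with an error $P^{-1/2}$. In \eqref{score}, however, the learned part of the score carries a factor $e^{-t}\sim N^{-1/2}$, and so does its error. The scale $P\sim N$ appears for another reason: it is the interpolation threshold of $L$.

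The second part of Theorem 2 shows that no criterion based only on the single-time error of the score can be sharp. The training problem at any given time has the same law for all $\omega$, and hence so do the training and test losses. Yet the weights become exact as $\omega\to\infty$, whereas for two unequal states they are wrong at every finite $\omega$ as soon as $\kappa>0$. This is part of our last statement, which applies to the Curie-Weiss model with $h_0=hm^*$.

\begin{statement}{Theorem 3}
Let $k=2$ and $W_+-W_-=\tanh h_0>0$. The generated asymmetry $\mathcal A=\hW_+-\hW_-$ depends only on $h_0$, $\kappa$ and $\omega$. For fixed $h_0$ and $\omega$,
\begin{align}
&0<\mathcal A<\tanh h_0&&\text{for all }0<\kappa<1,\label{strict}\\
&\mathcal A=\tanh h_0-c_1\kappa+O(\kappa^2)&&\text{as }\kappa\to0,\label{first}\\
&\mathcal A\to0&&\text{as }\kappa\to1,\label{peak}
\end{align}
where the constant $c_1>0$ is given in \eqref{c1}.
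\end{statement}

Overfitting thus always favours the rarer of the two states. At $\lambda=0$ the missing asymmetry behaves as $c_1/\alpha$ for large $\alpha$ and as $c_1\alpha$ for small $\alpha$, so the order of \eqref{tv} at small $\kappa$ is sharp. As $\alpha\to1$ the two states are generated with equal probability, whatever their true weights. This happens although the nonlinear part of the score, which encodes the weights, is learned exactly in the limit. Since $\alpha=\lim KP/N$, adding trajectories to a database with $P<N$ can make the weights worse.

These results have a definite scope. They concern exact minimizers in the class \eqref{score}, with $k$ and $r$ given and separate parameters at each time. They describe the positions and weights of the states, and do not assert that the fluctuations inside a state are learned. There is thus no conflict with the harmful overfitting of the full loss found in \cite{urfin,farghly}. We have not proved that $\mathcal A$ is monotonic in $\kappa$. Whether \eqref{eff} also describes deep networks that share parameters across times is an open question.

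\section{Supplementary Information}
This part contains the proofs. We put $M=n+d$, $\sigma_f=\sigma(t_f)\to0$ and $\sigma_0=\sigma(t_0)$, which is a constant times $N$. We write $\|\cdot\|$ for the operator norm. The positive constants $c,C$ do not depend on $N$, $P$ or $\sigma$, and may change from line to line. The net arguments are standard \cite{vershynin}.

\subsection{Pure states and principal components}\label{si:data}
We first check \eqref{hyp} for the Curie-Weiss model. Given the Hubbard-Stratonovich field $m$, the spins are independent with mean $\tanh(\beta m+h/N)$. The density of $m$ is proportional to
\[
\exp\big[-N\phi(m)+h\tanh(\beta m)+O(1/N)\big],\qquad\phi(m)=\beta m^2/2-\log\cosh(\beta m),
\]
and $\phi(m)\ge\phi(m^*)+c(|m|-m^*)^2$. Define $P_\pm$ by conditioning on $\pm m>0$. Laplace's method gives $W_\pm=e^{\pm hm^*}/(2\cosh hm^*)$, and bounds the conditional density of $m$ by $C\sqrt Ne^{-cN(m\mp m^*)^2}$. With $\vm^\pm=\pm m^*(1,\dots,1)$, Hoeffding's lemma gives
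\[
\E_{P_\pm}e^{\vec u\cdot(\va-\vm^\pm)}\le e^{|\vec u|^2/2}\;\E\big[e^{\sqrt N|\vec u|(\beta|m\mp m^*|+|h|/N)}\,\big|\pm m>0\big]\le Ce^{C|\vec u|^2}.
\]

We return to the general case. Let $\gamma(\mu)$ be the state of $\va^\mu$, and let $E$ be the matrix with columns $\va^\mu-\vm^{\gamma(\mu)}$. By \eqref{hyp}, the projection $y$ of a column on a unit vector satisfies $\E e^{cy^2}\le C$. A Chernoff bound over the $P$ independent columns, and a union bound over a $1/4$-net of the sphere with at most $9^N$ points, give $\|E\|^2\le CM$ with probability tending to one. The frequency of each state $\gamma$ tends to $W_\gamma$. Define
\[
z^\mu=U^\top\va^\mu/\sqrt N,\qquad\bar z_\gamma=U^\top\vm^\gamma/\sqrt N,\qquad A_\perp=V^\top(\va^1,\dots,\va^n)/\sqrt N.
\]
The data matrix differs by $E$ from a matrix of rank at most $r$, so its $(r+1)$-th singular value is at most $\|E\|$. Using also $\|U^\top E\|_F^2\le r\|E\|^2$, we get
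\begin{align}
\|A_\perp\|^2\le C\frac MN,\qquad\sum_\mu|z^\mu-\bar z_{\gamma(\mu)}|^2\le C\frac MN=o(n).
\label{data}
\end{align}
The matrix with columns $V^\top\vm^{\gamma(\mu)}$ has norm at most $2\|E\|$, and each state occurs at least $cn$ times. Hence $|V^\top\vm^\gamma|^2/N\le CM/(nN)\to0$, and the Gram matrix of the $\bar z_\gamma$ tends to that of the $z_\gamma$. An orthogonal change of the basis $U$ leaves the class \eqref{score} unchanged, so we may assume that $\bar z_\gamma\to z_\gamma$. Since the $z_\gamma$ span $\R^r$, this gives $U^\top U_0\to\mathbb I$.

From now on we fix a sequence of databases with these properties. The noises $U^\top\vec g^{\,\mu}$ and $V^\top\vec g^{\,\mu}$ are then independent.

\subsection{Empirical score and backward process}\label{si:score}
At a given $\sigma$, let $g^\mu=U^\top\vec g^{\,\mu}$ and $q^\mu=\sigma z^\mu+\sqrt\sigma g^\mu$. Let $R(\theta)$ be the $r\times n$ matrix with columns $z^\mu-f_\theta(q^\mu,\sigma)$. The $d\times n$ matrix with columns $V^\top\vx^\mu/\sqrt{M\Delta_t}$ is
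\begin{align}
X=G+\sqrt{\sigma/M}\,A_\perp,\qquad\|X-G\|\le C\sqrt{\sigma/N},
\label{X}
\end{align}
where $G$ has independent $\mathcal N(0,1/M)$ entries and is independent of the function $R(\cdot)$. With $L_\parallel=U^\top L$ and $L_\perp=V^\top L$, the loss \eqref{loss} is
\[
\|R(\theta)-\sqrt ML_\parallel X\|_F^2+\|A_\perp-\sqrt ML_\perp X\|_F^2+\lambda M\big(\|L_\parallel\|_F^2+\|L_\perp\|_F^2\big).
\]
Let $H=X^\top(XX^\top+\lambda)^{-1}$, understood as the pseudo-inverse of $X$ if $\lambda=0$. The minimizer satisfies
\begin{align}
L_\parallel=\frac{R(\hat\theta)H}{\sqrt M},\qquad L_\perp=\frac{A_\perp H}{\sqrt M},\qquad
\hat\theta\in\arg\min_{\theta\in\Theta}\Tr\big[R(\theta)QR(\theta)^\top\big].
\label{min}
\end{align}
Here $Q=(X^\top X+\lambda)^{-1}$, except when $\lambda=0$ and $n>d$, in which case $Q$ is the orthogonal projector $\Pi$ on $\ker X$. We show in SI \ref{si:rmt} that, on an event $\Omega$ of probability tending to one,
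\begin{align}
\|X\|+\|H\|+\|Q\|\le C\qquad\text{for all }\sigma\in[\sigma_f,\sigma_0].
\label{Omega}
\end{align}
On $\Omega$ we have $\|L_\perp\|\le C/\sqrt N$ and $\|L_\parallel\|\le C\|R(\hat\theta)\|_F/\sqrt M\le C$. We also have $Q\succeq c\,\mathbb I$ unless $Q=\Pi$, and $\Tr Q\ge cn$ in all cases.

For the backward process we use the variables of stochastic localization \cite{montanari}. Set $Y=\varphi\vx$ with $\varphi=\sqrt Ne^{-t}/\Delta_t$. Since $-\dot\varphi/\varphi=2T/\Delta_t-1$ and $-\dot\sigma=2T\varphi^2$, the terms linear in $\vx$ outside $\hat a$ cancel. In the clock $\sigma$, the process $Y$ has drift $\hat a/\sqrt N$ and standard Brownian noise. Its components $q=U^\top Y$ and $v=V^\top Y$ obey
\begin{align}
dq=\big[f_{\hat\theta}(q,\sigma)+e_\sigma\big]d\sigma+dB,\qquad
dv=\frac{L_\perp v}{\sqrt\sigma}\,d\sigma+dB^\perp,\qquad e_\sigma=\frac{L_\parallel v_\sigma}{\sqrt\sigma}.
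\label{back}
\end{align}
Initially $Y$ is centred Gaussian with covariance $(1+o(1))\sigma_f\mathbb I$.

The equation for $v$ is linear and does not involve $q$. Given the training, $v$ and $e$ are therefore centred Gaussian processes independent of $B$. On $\Omega$, the propagator of $v$ between any two times in $[\sigma_f,\sigma']$ differs from the identity by at most $\exp(C\sqrt{\sigma'/N})-1$. Write $\E_{\rm g}$ and $\PP_{\rm g}$ for averages over the generation only. Variation of constants gives
\begin{align}
\|\E_{\rm g}v_\sigma v_\sigma^\top\|\le C\sigma\quad(\sigma\le\sigma_0),\qquad
\|\E_{\rm g}v_\sigma v_{\sigma'}^\top-\sigma\mathbb I\|\to0\quad(\sigma\le\sigma'\text{ fixed}).
\label{v}
\end{align}

\subsection{Random matrix estimates}\label{si:rmt}
{\it Singular values.} Let $X$ be an $m\times m'$ matrix with $M/3\le m'\le M$ and $m\le(1-\epsilon)m'$. Suppose that it is the sum of a deterministic matrix of bounded norm and a matrix with independent $\mathcal N(0,1/M)$ entries. Then $\|X\|\le C_0$ with probability at least $1-e^{-cM}$; this part needs only $m,m'\le M$. For a unit vector $u$, bounding the Gaussian density by its maximum gives $\PP(|X^\top u|\le2\eta)\le(C\eta)^{m'}$. A union bound over an $(\eta/C_0)$-net yields
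\begin{align}
\PP\big(s_{\min}(X)\le\eta,\ \|X\|\le C_0\big)\le(3C_0/\eta)^m(C\eta)^{m'}\le e^{-m'}
\label{smin}
\end{align}
for a small constant $\eta$. When $\lambda=0$ we have $\alpha\ne1$, so this applies to \eqref{X} or to its transpose. When $\lambda>0$ the bound on $\|X\|$ is enough.

To obtain \eqref{Omega} at all times, take a grid of spacing $M^{-4}$ in $\log\sigma$. It has polynomially many points because $t_f\le N$. In this variable each entry of $\sqrt MG$ is a stationary Ornstein-Uhlenbeck process (constant if $\omega=0$). It oscillates by more than $1/M$ in a given cell with probability at most $Ce^{-cM^2}$. Outside these events $X$ varies by $o(1)$ in norm within each cell, and \eqref{Omega} follows.

When $Q=\Pi$ we also need that, for fixed $\sigma$ and any $u\in\R^n$ independent of $G$,
\begin{align}
\PP\big(|\Pi u|<c|u|\big)\le e^{-cM}.
\label{proj}
\end{align}
Take $|u|=1$ and write $u=X^\top w+\Pi u$. Project this identity on $u^\perp$ and apply \eqref{smin} to the restriction of $X$ to $u^\perp$. This gives $\eta|w|\le|\Pi u|$, and hence $1\le(C_0/\eta+1)|\Pi u|$.

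\medskip\noindent{\it Quadratic forms.} Let $S$ be a random $n\times n$ matrix with $\|S\|\le C$, whose law is invariant under orthogonal conjugation. For fixed vectors $u,u'$,
\begin{align}
\E\Big|u^\top Su'-\frac{\Tr S}{n}\,u\cdot u'\Big|^2\le\frac Cn|u|^2|u'|^2.
\label{quad}
\end{align}
Indeed, $O\mapsto u^\top OSO^\top u'$ is $C|u||u'|$-Lipschitz on $SO(n)$ for the Frobenius norm, and its Haar mean is $(u\cdot u')\Tr S/n$. A $1$-Lipschitz function on $SO(n)$ has variance at most $C/n$ \cite{meckes}.

\medskip\noindent{\it Two-time trace.} Let $G,G'$ be the noise matrices at two fixed times, so that corresponding entries have correlation $\rho$. Let $H,H'$ be computed from $G,G'$ in place of $X$. We claim that, in probability,
\begin{align}
\frac1M\Tr(HH'^\top)\to\frac{\kappa\rho}{1-\kappa\rho^2}.
\label{trace}
\end{align}
For $\rho=1$ this is the classical variance of ridge regression \cite{hastie}; see \cite{atanasov} for related two-resolvent formulas. If $\alpha\in\{0,\infty\}$, the left side is $O(\min(n,d)/M)$ and tends to zero. So let $0<\alpha<\infty$, and suppose first that $\lambda>0$.

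Put $S=(GG^\top+\lambda)^{-1}$ and $\tilde S=(G^\top G+\lambda)^{-1}$, and define $S'$ from $G'$ in the same way. With $\langle\cdot\rangle=M^{-1}\E\Tr(\cdot)$, set
\[
s=\langle S\rangle,\quad\tilde s=\langle\tilde S\rangle,\quad J=\langle SS'\rangle,\quad F=\langle G^\top SS'G'\rangle,\quad p=d/M,\quad\tilde p=n/M.
\]
The maps $G\mapsto S,\tilde S,SG$ are bounded in operator norm and Lipschitz in Frobenius norm. By the Gaussian Poincar\'e inequality, the normalized traces of their products have variance $O(M^{-2})$. It therefore suffices to find the limit of $F$, and expectations of products of normalized traces factorize.

Let $\partial_{i\mu}$ and $\partial'_{i\mu}$ be the derivatives with respect to $G_{i\mu}$ and $G'_{i\mu}$. For a $d\times n$ matrix function $\Phi$, Gaussian integration by parts reads
\[
\langle G^\top\Phi\rangle=M^{-2}\,\E\sum_{i,\mu}(\partial_{i\mu}+\rho\,\partial'_{i\mu})\Phi_{i\mu}.
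\]
For matrices $A_1,A_2$ held fixed, direct differentiation and $G^\top SG=\mathbb I-\lambda\tilde S$ give
\begin{align*}
\sum_{i,\mu}\partial_{i\mu}(SA_1)_{i\mu}&=-\Tr S\,\Tr(G^\top SA_1)-\Tr(G^\top S^2A_1),\\
\sum_{i,\mu}\partial_{i\mu}(A_2SG)_{i\mu}&=\lambda\Tr(A_2S)\,\Tr\tilde S-\Tr(G^\top SA_2SG).
\end{align*}
In our applications the last term of each line is $O(M)$, and is negligible. Let $\nu=\langle G^\top SG\rangle=p-\lambda s=\tilde p-\lambda\tilde s$. Taking in turn $\Phi=SG$, $SS'G'$ and $S'SG$, we find along any convergent subsequence
\[
\nu=\lambda s\tilde s,\qquad F=-sF+\rho\lambda\tilde sJ,\qquad s-\lambda J=\lambda\tilde sJ-\rho sF.
\]
Eliminating $J$ gives
\[
F=\kappa\rho(1+\rho F),\qquad\kappa=\frac{s\tilde s}{(1+s)(1+\tilde s)}<1.
\]
Since $p=\lambda s(1+\tilde s)$ and $\tilde p=\lambda\tilde s(1+s)$, we have $\kappa=\nu^2/(p\tilde p)$. Also $(p-\nu)(\tilde p-\nu)=\lambda\nu$, that is, $p\tilde p+\nu^2=(1+\lambda)\nu$. Dividing by $\nu\sqrt{p\tilde p}$ and using $p\tilde p=\alpha/(1+\alpha)^2$ gives \eqref{kappa}. This proves \eqref{trace} for $\lambda>0$. For $\alpha\ne1$, \eqref{smin} shows that $\|H_\lambda-H_{\lambda=0}\|\le C\lambda$ with probability tending to one. The case $\lambda=0$ follows by continuity.

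\subsection{The symmetry-breaking window}\label{si:window}
We show that, for each fixed $\sigma_1$, the conditional law of $q_{\sigma_1}$ converges in probability to its law under \eqref{eff}.

Fix $\sigma>0$. By \eqref{X} and \eqref{smin}, replacing $X$ by $G$ changes $H$ and $Q$ by $o(1)$ in norm. The function $f_\theta$ is bounded and Lipschitz in $q$, uniformly in $\theta$ and $\sigma$, and
\begin{align}
|f_\theta(q,\sigma)-f_{\theta'}(q,\sigma)|\le C(1+\sigma+|q|)\,|\theta-\theta'|.
\label{lip}
\end{align}
Let $\mathcal D(\theta)=\E|f_\theta-f_*|^2$, with both functions evaluated at $\sigma z+\sqrt\sigma g_\sigma$. Since $f_*$ is the conditional mean, $\E|z-f_\theta|^2=\Tr\Gamma(\sigma,\sigma)+\mathcal D(\theta)$. The law of large numbers, \eqref{data} and \eqref{quad} give, in probability,
\[
\frac{\Tr[R(\theta)QR(\theta)^\top]}{\Tr Q}\to\Tr\Gamma(\sigma,\sigma)+\mathcal D(\theta),\qquad
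\frac{\|R(\theta)-R(\theta_*)\|_F^2}{n}\to\mathcal D(\theta).
\]
Here and below, \eqref{quad} is applied on the rotation-invariant event that the singular values of the noise matrices obey the bounds of SI \ref{si:rmt}. By \eqref{lip} and a finite net of $\Theta$, both limits are uniform in $\theta$. Thus \eqref{min} implies $\mathcal D(\hat\theta)\to0$, and so $\|R(\hat\theta)-R(\theta_*)\|_F^2=o(n)$. The functions $f_\theta$ are uniformly Lipschitz and $\sigma z+\sqrt\sigma g_\sigma$ has a positive continuous density. It follows that $f_{\hat\theta}(\cdot,\sigma)\to f_*(\cdot,\sigma)$ uniformly on compact sets, in probability.

Now fix $\sigma\le\sigma'$, and use primes for quantities at $\sigma'$. The law of large numbers gives $R(\theta_*)R'(\theta_*)^\top/n\to\Gamma(\sigma,\sigma')$. These two residual matrices are independent of $(G,G')$. Applying \eqref{quad} to $HH'^\top$ and then \eqref{trace}, we get
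\[
L_\parallel L_\parallel'^\top=\frac{R(\theta_*)HH'^\top R'(\theta_*)^\top}{M}+o(1)\to\frac{\kappa\rho}{1-\kappa\rho^2}\,\Gamma(\sigma,\sigma').
\]
By \eqref{v}, $\E_{\rm g}e_\sigma e_{\sigma'}^\top$ converges in probability to the kernel \eqref{kernel}.

These covariances are bounded on $\Omega$, so they also converge in $L^1([0,\sigma_1]^2)$ in probability; we set $e=0$ before $\sigma_f$. In the same way, $\int_{\sigma_f}^{\sigma_1}\sup_{|q|\le b}|f_{\hat\theta}-f_*|\,d\sigma\to0$ for each integer $b$. Any subsequence has a further subsequence along which all these limits hold almost surely. Fix a realization of the training for which they hold.

The Gaussian processes $\Xi^N_\sigma=\int_0^\sigma e$ satisfy $\E_{\rm g}|\Xi^N_\sigma-\Xi^N_{\sigma'}|^2\le C|\sigma-\sigma'|^2$, and their covariances converge. Hence they converge weakly to $\int_0^\sigma\xi$ in $C([0,\sigma_1])$. Since $f_{\hat\theta}$ is bounded, $\sup_{\sigma\le\sigma_1}|q_\sigma|$ is tight. By Gronwall's lemma, $q$ differs by $o(1)$ in probability from the solution of $\tilde q_\sigma=\int_0^\sigma f_*(\tilde q_u,u)\,du+\Xi^N_\sigma+B_\sigma$. This solution is a continuous function of the path $\Xi^N+B$, and $\Xi^N$ is independent of $B$. The claim follows.

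\subsection{Stability of the selected state}\label{si:late}
We now treat $\sigma_1\le\sigma\le\sigma_0$. Since this range has length of order $\log N$ in $\log\sigma$, we need error bounds that are integrable against $d\sigma/\sigma$. Fix $\delta\le\epsilon_0/24$, then take $\sigma_1$ large, and then $N$ large. Constants may depend on $\delta$ but not on $\sigma_1$. From \eqref{f} and the separation of the $\zeta_j$,
\begin{align}
|q/\sigma-\zeta_j|\le\epsilon_0/4\quad\Longrightarrow\quad|f_\theta(q,\sigma)-\zeta_j|\le Ce^{-c\sigma}.
\label{soft}
\end{align}

{\it The spurious field decays.} Fix $\sigma$ and let $Z=1+n^{-1}\sum_\mu|g^\mu|^2$, so that $\E Z=1+r$. The parameter $\bar\theta=(\bar z_\gamma,W_\gamma)_{\gamma\le k}$ lies in $\Theta$. By \eqref{soft} and boundedness, $|f_{\bar\theta}(q,\sigma)-\bar z_\gamma|\le C|q/\sigma-\bar z_\gamma|+Ce^{-c\sigma}$ for all $q$. Together with \eqref{data}, this gives
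\[
\|R(\bar\theta)\|_F^2\le C(M/N+nZ/\sigma).
\]
Let $\Theta_\sigma\subset\Theta$ be a deterministic $\sigma^{-2}$-net with at most $\sigma^C$ points, and let $\theta'$ be its point closest to $\hat\theta$. By \eqref{lip}, $\|R(\theta')-R(\hat\theta)\|_F^2\le CnZ/\sigma^2$. We claim that on $\Omega$, outside an event of probability at most $C/\sigma$,
\begin{align}
\|R(\hat\theta)\|_F^2+\|R(\theta')\|_F^2\le C\Big(\frac MN+\frac{nZ}\sigma\Big).
\label{res}
\end{align}
If $Q\succeq c\,\mathbb I$, this follows by comparing $\hat\theta$ with $\bar\theta$ in \eqref{min}. If $Q=\Pi$, apply \eqref{proj} to the rows of $R(\theta)$ for all $\theta\in\Theta_\sigma$. The failure probability is at most $r\sigma^Ce^{-cM}\le C/\sigma$, because $\sigma\le CN$. Outside this event,
\[
c\|R(\theta')\|_F\le\|R(\theta')\Pi\|_F\le\|R(\bar\theta)\|_F+\|R(\theta')-R(\hat\theta)\|_F,
\]
which proves \eqref{res}. Recall that on $\Omega$ we have $\|L_\parallel\|\le C\|R(\hat\theta)\|_F/\sqrt M\le C$. Using \eqref{v} and $1/N\le C/\sigma$, we obtain
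\begin{align}
\E\big[1_\Omega|e_\sigma|^2\big]\le C/\sigma.
\label{edecay}
\end{align}

{\it The fitted states stay near the true ones.} Call $\sigma$ bad if some $z_\gamma$ is at distance more than $\delta$ from all the positions $\hat\zeta_j$ in $\hat\theta$. We show that
\begin{align}
\PP(\Omega\cap\{\sigma\text{ is bad}\})\le C/\sigma.
\label{bad}
\end{align}
For $\theta\in\Theta_\sigma$, call $\mu$ undecided if two of the exponents $\ell_j$ at $q^\mu$ differ by less than $\sigma^{1/4}$. Each difference is Gaussian with standard deviation at least $\epsilon_0\sqrt\sigma$. So $\mu$ is undecided with probability at most $C\sigma^{-1/4}$, independently of the other indices. Put $c_0=\min_\gamma W_\gamma/4$. The probability that some $\theta\in\Theta_\sigma$ has more than $c_0n$ undecided indices is at most
\[
\sigma^C2^n(C\sigma^{-1/4})^{c_0n}\le1/\sigma,
\]
once $\sigma_1$ and $n$ are large.

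Suppose that this does not happen, and that $\sigma$ is bad because of $z_\gamma$. All positions in $\theta'$ are then at distance at least $3\delta/4$ from $z_\gamma$. By \eqref{data}, at least $2c_0n$ indices satisfy $|z^\mu-z_\gamma|\le\delta/4$, and at least $c_0n$ of them are decided for $\theta'$. For these, $f_{\theta'}(q^\mu,\sigma)$ is within $Ce^{-\sigma^{1/4}}\le\delta/4$ of a position in $\theta'$. Hence $\|R(\theta')\|_F^2\ge c_0n\delta^2/16$. Since $M/N=o(n)$, \eqref{res} then forces $Z\ge c\sigma$. Markov's inequality gives \eqref{bad}.

{\it The trajectory is trapped.} Define
\[
\mathcal E=\int_{\sigma_1}^{\sigma_0}\Big(\frac2{\epsilon_0}1_{\{\sigma\text{ is bad}\}}+|e_\sigma|\Big)\frac{d\sigma}\sigma+\sup_{\sigma\ge\sigma_1}\frac{|B_\sigma-B_{\sigma_1}|}{\sigma}.
\]
By \eqref{edecay}, \eqref{bad} and Brownian scaling, $\E[1_\Omega\mathcal E]\le C\sigma_1^{-1/2}$. Suppose that $\mathcal E\le\delta$ and $|q_{\sigma_1}/\sigma_1-z_\gamma|<\delta$. As long as $|q_\sigma/\sigma-z_\gamma|\le5\delta$, \eqref{soft} gives $|f_{\hat\theta}(q_\sigma,\sigma)-z_\gamma|\le2\delta$ at all times that are not bad. Integrating \eqref{back} up to any such $\sigma$ gives
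\[
|q_\sigma/\sigma-z_\gamma|\le\delta+2\delta+\mathcal E\le4\delta.
\]
By continuity the level $5\delta$ is never reached. Therefore
\[
\PP_{\rm g}\big(|q_{\sigma_0}/\sigma_0-z_\gamma|\le5\delta\big)\ge\PP_{\rm g}\big(|q_{\sigma_1}/\sigma_1-z_\gamma|<\delta\big)-\PP_{\rm g}(\mathcal E>\delta).
\]
Let $N\to\infty$, using SI \ref{si:window}, and then let $\sigma_1\to\infty$. For every $\epsilon>0$, the left side exceeds $\hW_\gamma-\epsilon$ with probability tending to one. The $\hW_\gamma$ sum to one and $\delta$ is arbitrarily small, so the conditional law of $q_{\sigma_0}/\sigma_0$ converges to $\sum_\gamma\hW_\gamma\delta_{z_\gamma}$. Finally,
\[
\frac{e^{t_0}U_0^\top\vx(t_0)}{\sqrt N}=U_0^\top U\,\frac{q_{\sigma_0}}{\sigma_0}+U_0^\top V\,\frac{v_{\sigma_0}}{\sigma_0}.
\]
Here $U_0^\top U\to\mathbb I$, and the last term has mean square $O(1/N)$ by \eqref{v}. This proves Theorem 1.

\subsection{Weights of the effective process}\label{si:general}
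This subsection uses only \eqref{eff} and \eqref{kernel}. Expanding in powers of $\kappa$ writes the kernel as a sum of products of covariances, so it is a covariance. It is continuous for positive times, and we take a measurable version of $\xi$. The entropy of a discrete variable is half the integral, over the signal-to-noise ratio, of its minimum mean square error in Gaussian noise \cite{guo}. In our notation, $\mathcal H=\frac12\int_0^\infty\Tr\Gamma(\sigma,\sigma)\,d\sigma$. Hence
\begin{align}
u=\int_0^\infty|\xi_\sigma|^2d\sigma\qquad\text{satisfies}\qquad\E u=\frac{2\mathcal H\kappa}{1-\kappa}<\infty.
\label{u}
\end{align}
For $\xi=0$, the solution of \eqref{eff} has the law of $\sigma z$ plus an independent Brownian motion \cite{montanari}. The events $O_\gamma=\{q_\sigma/\sigma\to z_\gamma\}$, defined from $B$ through this unperturbed equation, thus have probabilities $W_\gamma$. Adding $\xi$ shifts $B$ by $\int\xi$. By the Cameron-Martin theorem, $q_\sigma/\sigma$ still converges almost surely to some $z_\gamma$, and
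\[
\hW_\gamma=\E\big[1_{O_\gamma}e^{\int\xi\cdot dB-u/2}\big]=\E[1_{O_\gamma}\Lambda],\qquad\Lambda=e^{-u/2}\cosh\Big(\int_0^\infty\xi\cdot dB\Big).
\]
The second equality holds because $\xi$ and $-\xi$ have the same law. Given $\xi$, the variable $\Lambda$ has mean $1$ and variance $\cosh u-1$. Therefore
\[
\frac12\sum_\gamma|\hW_\gamma-W_\gamma|\le\frac12\E|\Lambda-1|\le\E\min\Big(1,\frac12\sqrt{\cosh u-1}\Big)\le\frac12\E u,
\]
where we used $\cosh u-1\le u^2$ for $u\le2$. This is \eqref{tv}.

Now let $\omega\to\infty$. The kernel tends to zero off the diagonal. It is bounded by $\frac{\kappa}{1-\kappa}[\Tr\Gamma(\sigma,\sigma)\Tr\Gamma(\sigma',\sigma')]^{1/2}$, which does not depend on $\omega$. By dominated convergence, $\int\phi\cdot\xi\to0$ in mean square for each $\phi\in L^2$. Approximate $1_{O_\gamma}$ within $\epsilon$ in $L^2$ by a bounded continuous function of finitely many integrals $\int\phi_i\cdot dB$. The shift of $B$ changes the mean of this function by $o(1)$. By Cauchy-Schwarz, the approximation error after the shift is at most $\epsilon e^{u/2}$, given $\xi$. By \eqref{u}, $u$ is tight uniformly in $\omega$. Restricting to $u\le b$, and letting $\omega\to\infty$, $\epsilon\to0$ and $b\to\infty$ in this order, completes the proof of Theorem 2.

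\subsection{Asymmetry between two states}\label{si:two}
Write $z_\pm=z_c\pm z_d$, and set $y=z_d\cdot(q-\sigma z_c)+h_0$ and $\tau=|z_d|^2\sigma$. Then $f_*=z_c+z_d\tanh y$, and \eqref{eff} becomes
\[
dy=(\tanh y+\xi_\tau)\,d\tau+dB_\tau,\qquad y_0=h_0.
\]
Now $\xi$ and $B$ are scalar, and $\xi$ has the kernel \eqref{kernel} of the case $z_\pm=\pm1$. So $\mathcal A$ depends only on $h_0$, $\kappa$ and $\omega$. In this case the error $\varepsilon_\tau$ always has the sign of $z$, so $\Gamma>0$.

{\it Strict inequalities.} Let $F_\xi(y_0)$ be the probability that $y\to+\infty$, given $\xi$ and $y_0$. Reflection gives $F_{-\xi}(-y_0)=1-F_\xi(y_0)$, so
\[
\mathcal A=\E\big[F_\xi(h_0)-F_\xi(-h_0)\big].
\]
Take two solutions $y^\pm$ with the same $\xi$, started at $\pm h_0$. For any coupling with $y^+\ge y^-$, $\mathcal A$ is the probability that $y^+\to+\infty$ and $y^-\to-\infty$. First drive both by the same $B$. This event has probability $\tanh h_0$ when $\xi=0$, and so has positive probability for every $\xi\in L^2$, by the Cameron-Martin theorem. Thus $\mathcal A>0$.

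Next use the reflection coupling \cite{lindvall}: drive $y^\pm$ by $\pm B$ until they meet, at a time $\tau_*$, and keep them equal afterwards. Let $D=(y^+-y^-)/2$ and $\bar y=(y^++y^-)/2$. Before $\tau_*$,
\[
dD=b_\tau\,d\tau+dB,\qquad b_\tau=\frac{\sinh2D}{\cosh2\bar y+\cosh2D},\qquad
\frac{d\bar y}{d\tau}=\frac{\tanh y^++\tanh y^-}{2}+\xi_\tau.
\]
We have $0\le b_\tau\le\tanh D$, and the second inequality is strict unless $\bar y=0$. By It\^o's formula, $\tanh D$ is a bounded nonnegative supermartingale, and
\[
\mathcal A\le\lim_{\tau\to\infty}\E\tanh D_\tau=\tanh h_0-\E\int_0^{\tau_*}\sech^2\!D\,(\tanh D-b_\tau)\,d\tau.
\]
The integral vanishes only if $\bar y=0$ on $[0,\tau_*)$, which forces $\xi=0$ almost everywhere on that interval. For $\kappa>0$ each $\xi_\tau$ is a non-degenerate Gaussian variable, so by Fubini's theorem this has probability zero. This proves \eqref{strict}.

{\it The limit $\kappa\to1$.} Let $\Xi_\tau=\int_0^\tau\xi$. The factor $\kappa\rho/(1-\kappa\rho^2)$ increases to $\rho/(1-\rho^2)$, which is not integrable near the diagonal (and is infinite if $\omega=0$). Since $\Gamma$ is positive and continuous, the variance of $\Xi_\tau$ diverges for each $\tau>0$. Before $\tau_*$ we have $|\bar y_\tau-\Xi_\tau|\le\tau$ and $D_\tau\le h_0+\tau+B_\tau$, so
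\[
b_\tau\le\min\big(1,\ e^{2h_0+4\tau+2B_\tau-2|\Xi_\tau|}\big).
\]
The integral of the right side over a fixed interval $[0,\tau_1]$ tends to zero in mean. Hence
\[
\limsup_{\kappa\to1}\mathcal A\le\limsup_{\kappa\to1}\PP(\tau_*>\tau_1)\le\PP\Big(\min_{\tau\le\tau_1}B_\tau\ge-h_0\Big).
\]
Letting $\tau_1\to\infty$ proves \eqref{peak}.

{\it The limit $\kappa\to0$.} Let $y$ now be the solution with $\xi=0$, and let $\varsigma=\pm1$ be its final sign. By SI \ref{si:general}, $\mathcal A=\E[\varsigma\Lambda]$. Given $\xi$, expand
\[
\Lambda=1+I+\Lambda',\qquad I=\iint_{\tau<\tau'}\xi_\tau\xi_{\tau'}\,dB_\tau\,dB_{\tau'}.
\]
The conditional second moments of $I$ and $\Lambda'$ are $u^2/2$ and $\cosh u-1-u^2/2$. So the conditional mean of $|\Lambda'|$ is at most $Cu^2$ if $u\le1$, and at most $2+u\le3u^2$ if $u>1$. Since $\xi$ is Gaussian, $\E u^2\le3(\E u)^2=O(\kappa^2)$. Thus $\mathcal A=\tanh h_0+\E[\varsigma I]+O(\kappa^2)$.

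It\^o's formula gives $\varsigma=\tanh h_0+\int_0^\infty\sech^2y_{\tau'}\,dB_{\tau'}$. Let $\psi(x,s)=\E[\sech^2y_s\mid y_0=x]$. For $\tau\le\tau'$, the process $\psi(y_\tau,\tau'-\tau)$ is a martingale with differential $\partial_x\psi\,dB_\tau$. Two applications of the It\^o isometry then give
\[
\E[\varsigma I\mid\xi]=-\iint_{\tau<\tau'}\xi_\tau\xi_{\tau'}\,\mathcal J(\tau,\tau')\,d\tau\,d\tau',\qquad
\mathcal J(\tau,\tau')=-\E\,\partial_x\psi(y_\tau,\tau'-\tau).
\]
The function $\mathcal J$ is square integrable, since $-\mathcal J$ is the second Wiener chaos kernel of $\varsigma$. So is $\Gamma$, since $\Gamma(\tau,\tau')^2\le\Gamma(\tau,\tau)\Gamma(\tau',\tau')$. We may therefore average over $\xi$ and expand \eqref{kernel} in $\kappa$. This gives \eqref{first} with
\begin{align}
c_1=\iint_{0<\tau<\tau'}\Big(\frac\tau{\tau'}\Big)^{(1+\omega)/2}\,\Gamma(\tau,\tau')\,\mathcal J(\tau,\tau')\,d\tau\,d\tau'.
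\label{c1}
\end{align}
It remains to check the sign. Let $\phi_s$ be the centred Gaussian density of variance $s$. The transition density of $y$ from $x$ to $x'$ in time $s$ is $e^{-s/2}\phi_s(x'-x)\cosh x'/\cosh x$. Hence
\[
\psi(x,s)=e^{-s/2}\sech x\,(\phi_s*\sech)(x),
\]
which is even in $x$ and has a negative derivative for $x>0$. Since $h_0>0$, the density of $y_\tau$ is larger at $x$ than at $-x$ for every $x>0$. Therefore $\mathcal J>0$ and $c_1>0$, which completes the proof of Theorem 3.

\end{document}
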